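\documentclass[letterpaper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\spn}{\mathrm{span}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Tensor products of gradients of harmonic functions: a short proof and a correction of the density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of C\^arstea and Feizmohammadi asserts that, in dimension three or higher, the tensor products of $k\geq3$ gradients of harmonic functions span a dense subspace of the continuous $k$-tensor fields. We prove this in less than a page whenever $k$ is at least the dimension, using only powers of complex linear functions and the Weierstrass theorem. For every smaller $k$ the assertion is false, because a wedge product of differentials is an exact form. Our argument shows that this is the only obstruction, and so determines the closed span and its annihilator for all $k\geq3$. We also describe the effect of the correction on an inverse problem for a quasilinear system.
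\end{abstract}

\section{Introduction}

Throughout, $\dom$ is a bounded domain in $\R^{1+n}$, $n\geq2$, and $\mathcal{O}$ is an open neighborhood of $\overline{\dom}$. The coordinates are $x_0,\ldots,x_n$ and the standard basis is $e_0,\ldots,e_n$.

It is classical that products of two harmonic functions span a dense subspace of $C(\overline{\dom})$. We recall a proof, as it is the model for what follows. A vector $\zeta\in\C^{1+n}$ is called \emph{null} if $\zeta\cdot\zeta=\sum_j\zeta_j^2=0$. In that case all powers of $\zeta\cdot x$ are harmonic, since
\begin{equation}
\Delta(\zeta\cdot x)^m=m(m-1)(\zeta\cdot\zeta)(\zeta\cdot x)^{m-2}.
\end{equation}
Calder\'on \cite{Ca} observed that any real vector $\xi$ is the sum of the two null vectors $\zeta_\pm=\frac12(\xi\pm i|\xi|\nu)$, where $\nu\perp\xi$ is a real unit vector. He worked with exponentials, but one may equally well write
\begin{equation}\label{binomial}
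(\xi\cdot x)^m=\sum_{j=0}^m\binom{m}{j}(\zeta_+\cdot x)^j(\zeta_-\cdot x)^{m-j}.
\end{equation}
The powers $(\xi\cdot x)^m$ span all polynomials, as one sees by extracting the coefficient of each monomial in $\xi$. Density now follows from the Weierstrass theorem.

The fact that every polynomial is a sum of products of two harmonic polynomials is due to Schonbek \cite{Sch}; a proof through powers of linear functions can be found in \cite[Section 3]{Heis}. Liimatainen and Salo \cite{LS} have used the Stone--Weierstrass theorem to simplify several scalar density results. We take from these works the idea of producing an algebra of functions directly, without inverting a transform.

\subsection{Our result}

We are concerned with the corresponding question for gradients. Put $T_k=(\C^{1+n})^{\otimes k}$ and
\begin{equation}
S_k=\spn\{\nabla u_1\otimes\cdots\otimes\nabla u_k:\ \Delta u_j=0\text{ in }\mathcal{O}\}\subset C(\overline{\dom};T_k).
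\end{equation}
Let $H_k\subset S_k$ be the span obtained when the $u_j$ are harmonic polynomials. Spans are taken over $\C$, so by multilinearity it does not matter whether the $u_j$ are real or complex valued.

The main theorem of C\^arstea and Feizmohammadi \cite[Theorem 1]{CF} states that $S_k$ is dense for every $k\geq3$.\footnote{Theorem and section numbers refer to the 2020 arXiv version of \cite{CF}. The abstract of the journal version makes the same claim.} In dimension three this is correct. \emph{In higher dimensions it is false as stated.} To see why, associate with a tensor field $F$ the differential form
\begin{equation}
\pi F=\sum_{j_1,\ldots,j_k}F_{j_1\ldots j_k}\,dx_{j_1}\wedge\cdots\wedge dx_{j_k}.
\end{equation}
For any smooth functions $u_j$, harmonic or not,
\begin{equation}\label{exact}
\pi(\nabla u_1\otimes\cdots\otimes\nabla u_k)=d(u_1\,du_2\wedge\cdots\wedge du_k).
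\end{equation}
Suppose $k\leq n$, and take a closed $(k+1)$-dimensional cube $Q\subset\dom$ with edges parallel to $e_0,\ldots,e_k$. By Stokes' theorem, the continuous functional $F\mapsto\int_{\pr Q}\pi F$ vanishes on $S_k$, whereas its value on
\begin{equation}\label{counterexample}
F=x_0\,e_1\otimes\cdots\otimes e_k
\end{equation}
is the volume of $Q$. This field is therefore not in the closure of $S_k$.

We prove the density theorem in all the remaining cases, and identify the closure when density fails.

\begin{thm}\label{main-thm}
Let $k\geq3$.
\begin{itemize}
\item[(a)] $S_k$ is dense in $C(\overline{\dom};T_k)$ if and only if $k\geq1+n$. In that case $H_k$ contains every polynomial $k$-tensor field.
\item[(b)] In all cases $H_k$ and $S_k$ have the same closure. It consists of those $F\in C(\overline{\dom};T_k)$ for which $\pi F$ is a uniform limit on $\overline{\dom}$ of forms $d\beta$, with $\beta$ a polynomial $(k-1)$-form.
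\end{itemize}
\end{thm}

For inverse problems one wants the dual statement, which corrects \cite[Theorem 2]{CF}.

\begin{thm}\label{integral-thm}
Let $k\geq3$ and let $\mu_{j_1\ldots j_k}$ be finite complex measures supported in $\overline{\dom}$. The identity
\begin{equation}\label{integral-identity}
\sum_{j_1,\ldots,j_k}\int\pr_{j_1}u_1\cdots\pr_{j_k}u_k\,d\mu_{j_1\ldots j_k}=0
\end{equation}
holds for all $u_1,\ldots,u_k$ harmonic in $\mathcal{O}$ (equivalently, for all harmonic polynomials) if and only if $\mu$ is totally antisymmetric and divergence free:
\begin{equation}\label{div}
\sum_j\pr_j\mu_{jj_2\ldots j_k}=0\quad\text{in }\mathcal{D}'(\R^{1+n}),\quad\text{for all }j_2,\ldots,j_k.
\end{equation}
In particular, \eqref{integral-identity} forces $\mu=0$ if $k\geq1+n$, or if $\mu$ is symmetric in some pair of indices.
\end{thm}

Smooth examples exist as well. If $n\geq3$, $0\neq\varphi\in C_0^\infty(\dom)$, and $\varepsilon$ is the permutation symbol on $\{0,1,2,3\}$, extended by zero, then
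\begin{equation}\label{smooth-example}
B_{jlm}=\sum_s\varepsilon_{jlms}\pr_s\varphi
\end{equation}
is nonzero, totally antisymmetric and divergence free. It is thus a counterexample to \cite[Proposition 1]{CF}. The step it contradicts is in \cite[Section 4.2]{CF}, where the totally antisymmetric part of $B$ is found to vanish.

Both theorems come from the following statement.

\begin{prop}\label{prop}
Let $k\geq3$ and let $E\subset\R^{1+n}$ be a linear subspace with $\dim E\leq k$. If $a_1,\ldots,a_k\in E$ and $p$ is a polynomial in the functions $\xi\cdot x$, $\xi\in E$, then
\begin{equation}
p\,a_1\otimes\cdots\otimes a_k\in H_k.
\end{equation}
\end{prop}

When $k\geq1+n$ we may take $E=\R^{1+n}$. Then $H_k$ contains all polynomial tensor fields, and these are dense by the Weierstrass theorem. In view of \eqref{counterexample}, Theorem \ref{main-thm}(a) is therefore proved as soon as Proposition \ref{prop} is.

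The argument in \cite{CF} first appeals to \cite[Theorem 2]{CF0}, which treats 3-tensors symmetric in two indices. Both papers construct harmonic functions from Gaussian quasi-modes and compute three orders of a stationary phase expansion. Lin \cite[Theorem 1.1]{Lin} has recently established the symmetric case for $L^2$ tensors on Riemannian manifolds, with local data, starting from the solution of the linearized anisotropic Calder\'on problem in \cite{CFKU}. Our argument is confined to Euclidean space. It uses none of these results, and the symmetric case of \cite{CF0} is contained in Theorem \ref{integral-thm}. Identity \eqref{exact} is the classical divergence structure of Jacobians. For two gradients, the obstruction it produces already appears in \cite[Theorem 3]{CF}.

Section \ref{construction} contains the proof of Proposition \ref{prop}. The point is that a product of gradients of powers $(\zeta_j\cdot x)^{m_j}$ is always a scalar multiple of the same tensor $\zeta_1\otimes\cdots\otimes\zeta_k$. If the $\zeta_j$ include a basis, the scalar factors span all polynomials. A reader interested only in density can stop there. In section \ref{closure} we deduce Theorem \ref{main-thm}(b) and Theorem \ref{integral-thm}. In section \ref{application} we return to the quasilinear system studied in \cite{CF}.

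\section{Null vector construction of polynomial tensor fields}\label{construction}

We need to be able to expand a vector into null vectors while avoiding a given subspace. Write $E_\C=E+iE$.

\begin{lem}\label{null}
Let $E\subset\R^{1+n}$ be a subspace of dimension $r\geq3$, and let $W$ be a proper complex subspace of $E_\C$. Then the null vectors in $E_\C\setminus W$ span $E_\C$.
\end{lem}

\begin{proof}
If not, there are nonzero complex linear forms $\ell$, $\ell'$ on $E_\C$, the first vanishing on $W$ and the second on the null vectors outside $W$. Their product vanishes on all null vectors of $E_\C$. In an orthonormal basis of $E$, the vectors
\begin{equation}
\zeta(t)=\left(2t,\ 1-|t|^2,\ i(1+|t|^2)\right),\quad t\in\R^{r-2},
\end{equation}
are null, and their $r$ components are linearly independent polynomials in $t$. Hence $\ell(\zeta(t))$ and $\ell'(\zeta(t))$ are nonzero polynomials whose product is zero, which is impossible.
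\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Enlarging $E$ if necessary, we may assume that $r=\dim E$ satisfies $3\leq r\leq k$. We expand the factors of $a_1\otimes\cdots\otimes a_k$ into null vectors of $E_\C$, from left to right. In a term whose first $j-1$ factors have become $\zeta_1,\ldots,\zeta_{j-1}$, we expand $a_j$ by Lemma \ref{null}, with $W=\spn\{\zeta_1,\ldots,\zeta_{j-1}\}$ if $j\leq r$, and with $W=\{0\}$ if $j>r$. This expresses $a_1\otimes\cdots\otimes a_k$ as a finite linear combination of tensors $\zeta_1\otimes\cdots\otimes\zeta_k$ in which every factor is null and $\zeta_1,\ldots,\zeta_r$ is a basis of $E_\C$.

Fix one such tensor. Every $\xi\in E$ is a linear combination of its factors, so $p$ is a linear combination of the monomials $\prod_j(\zeta_j\cdot x)^{m_j}$. Finally,
\begin{equation}
\prod_{j=1}^k(\zeta_j\cdot x)^{m_j}\;\zeta_1\otimes\cdots\otimes\zeta_k
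=\nabla u_1\otimes\cdots\otimes\nabla u_k,
\qquad u_j=\frac{(\zeta_j\cdot x)^{m_j+1}}{m_j+1},
\end{equation}
and each $u_j$ is a harmonic polynomial.
\end{proof}

The proof of Theorem \ref{main-thm}(a) is now complete. It also shows why two gradients are not enough: for $r=2$ the null vectors form a pair of lines, and Lemma \ref{null} fails. For $k=2$ there is indeed a further obstruction, coming from changes of variables; see \cite{Sh} and \cite[Theorem 3]{CF}.

\section{The closed span and its annihilator}\label{closure}

Here $k\geq3$ is arbitrary. We first describe $H_k$ exactly.

\begin{lem}\label{span}
For a polynomial $k$-tensor field $F$ the following are equivalent:
\begin{itemize}
\item[(i)] $F\in H_k$;
\item[(ii)] $\pi F=d\beta$ for a polynomial $(k-1)$-form $\beta$;
\item[(iii)] $F$ is a finite sum of fields of the two types
\begin{gather}
\nabla p\otimes e_{j_2}\otimes\cdots\otimes e_{j_k},\label{type1}\\
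p\,a_1\otimes\cdots\otimes a_k,\quad\text{with two of the $a_j\in\R^{1+n}$ equal},\label{type2}
\end{gather}
where $p$ is a polynomial.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{exact}, (i) implies (ii).

Assume (ii). The image of \eqref{type1} under $\pi$ is $d(p\,dx_{j_2}\wedge\cdots\wedge dx_{j_k})$. After subtracting a sum of such fields from $F$, we may therefore suppose that $\pi F=0$. By the definition of the exterior power, the kernel of $\pi$ in $T_k$ is spanned by the products of real vectors with two equal factors. This gives (iii).

To pass from (iii) to (i), it suffices by linearity to treat $p=(\xi\cdot x)^m$ with $\xi$ real. For \eqref{type1}, apply Proposition \ref{prop} with $E$ spanned by $\xi,e_{j_2},\ldots,e_{j_k}$. For \eqref{type2}, apply it with $E$ spanned by $\xi,a_1,\ldots,a_k$. In both cases $\dim E\leq k$.
\end{proof}

It remains to take limits. We use the Weierstrass theorem also in its $C^1$ form: a function smooth near $\overline{\dom}$ can be approximated by polynomials, uniformly on $\overline{\dom}$ together with its first derivatives.

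\begin{proof}[Proof of Theorem \ref{main-thm}(b)]
The fields described in the statement form a closed subspace $Z$. Approximating $u_1\,du_2\wedge\cdots\wedge du_k$ in \eqref{exact} by polynomial forms shows that $S_k\subset Z$.

Conversely, let $F\in Z$. Choose polynomial fields $F_m\to F$ and polynomial forms $\beta_m$ with $d\beta_m\to\pi F$. Let $R$ be a right inverse of the surjective linear map $\pi:T_k\to\Lambda^k\C^{1+n}$. The fields $F_m+R(d\beta_m-\pi F_m)$ satisfy condition (ii) of Lemma \ref{span} and converge to $F$. Thus $Z\subset\overline{H_k}\subset\overline{S_k}\subset Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral-thm}]
By Theorem \ref{main-thm}(b), $\mu$ annihilates $S_k$ exactly when it annihilates $H_k$, that is, all fields \eqref{type1} and \eqref{type2}. By polynomial approximation, annihilating the first type is equivalent to \eqref{div}. Annihilating the second type means that the contraction of $\mu$ with $a_1\otimes\cdots\otimes a_k$ is the zero measure whenever two of the $a_j$ coincide, which is total antisymmetry.

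If $k\geq1+n$, then $\mu=0$ by Theorem \ref{main-thm}(a). If $\mu$ is both symmetric and antisymmetric in a pair of indices, then again $\mu=0$.
\end{proof}

\section{An application to a coupled quasilinear system}\label{application}

Suppose now that $\pr\dom$ is $C^{1,1}$. The system considered in \cite{CF} is
\begin{equation}\label{sys}
\Delta u^J=\sum_{K=1}^2\sum_{j,l,m}\pr_j\left(A^{JK}_{jlm}\,\pr_lu^J\,\pr_mu^K\right),\quad u^J|_{\pr\dom}=f^J,\quad J=1,2,
\end{equation}
with each $A^{JJ}$ symmetric in its last two indices. For brevity we take real coefficients in $C_0^\infty(\dom)$. Fix $1+n<q<\infty$. By the implicit function theorem, for small $f=(f^1,f^2)$ in $W^{2-1/q,q}(\pr\dom)$ there is a unique small solution in $W^{2,q}(\dom)$, and it depends smoothly on $f$. The Dirichlet-to-Neumann map is $\Lambda f=(\pr_\nu u^1,\pr_\nu u^2)$, where $\nu$ is the outer unit normal.

According to \cite[Theorem 5]{CF}, $\Lambda$ determines all the $A^{JK}$. In dimension four or higher this fails, since adding \eqref{smooth-example} to $A^{12}$ does not change the equations. The equations themselves, however, are determined in every dimension.

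\begin{thm}\label{inverse-thm}
Let $A^{JK}$ and $\tilde A^{JK}$ be as above and put $B^{JK}=A^{JK}-\tilde A^{JK}$. The two Dirichlet-to-Neumann maps agree near $f=0$ if and only if $B^{11}=B^{22}=0$ and $B^{12}$, $B^{21}$ are totally antisymmetric and divergence free. In that case the two systems \eqref{sys} coincide, and in dimension three all the $B^{JK}$ vanish.
\end{thm}

\begin{proof}
Let $w$, $v^1$, $v^2$ be real harmonic polynomials and take $f^J=\epsilon v^J|_{\pr\dom}$, so that $u^J=\epsilon v^J+O(\epsilon^2)$ in $W^{2,q}(\dom)$. With a colon denoting contraction, Green's formula gives
\begin{equation}
\int_{\pr\dom}(u^J\pr_\nu w-w\,\pr_\nu u^J)\,dS
=\epsilon^2\sum_{K=1}^2\int_\dom A^{JK}:\nabla w\otimes\nabla v^J\otimes\nabla v^K\,dx+O(\epsilon^3).
\end{equation}
If the two maps agree, it follows that
\begin{equation}
\sum_{K=1}^2\int_\dom B^{JK}:\nabla w\otimes\nabla v^J\otimes\nabla v^K\,dx=0,\quad J=1,2.
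\end{equation}
Taking $v^K=0$ for $K\neq J$ shows that the term $K=J$ vanishes by itself, and hence so does the other. After polarizing the term $K=J$, we find that each $B^{JK}dx$ satisfies \eqref{integral-identity} with $k=3$. The assertions about the $B^{JK}$ follow from Theorem \ref{integral-thm}.

Conversely, if $B$ is totally antisymmetric and divergence free, the product rule and the symmetry of second derivatives give $\sum_{j,l,m}\pr_j(B_{jlm}\,\pr_lu\,\pr_mv)=0$ for all $u,v\in W^{2,q}(\dom)$. The two systems then coincide, and so do their Dirichlet-to-Neumann maps.
\end{proof}

\end{document}
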